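\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Tensor products of simple modules for the periplectic Lie superalgebra $\mathfrak p(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

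\begin{abstract}
We study tensor products of finite-dimensional simple $\p(n)$-modules up to summands of superdimension zero. For a simple module of superdimension $\pm d$, $d>1$, they are governed by a reductive subgroup of $GL_d$. We prove that its connected semisimple part is almost simple and acts irreducibly. It equals $SL_d$, $SO_d$ or $Sp_d$, apart from one explicit family in which an exterior power is not excluded. We give criteria in terms of cap diagrams for the type of the group, and for the groups of different simple modules to be independent. On the way we compute the composition factors of Duflo--Serganova reductions of simple modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characters of the finite-dimensional simple modules $L(\lambda)$ of the periplectic Lie superalgebra $\p(n)$ were determined by Balagovic et al.\ \cite{B}; see \cite{HK} for a closed formula. Nehme \cite{N} then described the abelian category $\F_n$ of finite-dimensional integrable modules by a diagram algebra. These results do not tell us how $L(\lambda)\otimes L(\mu)$ decomposes into indecomposable modules.

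A tractable form of this question is to ask for the summands of non-zero superdimension. The modules obtained from $L(\lambda)$ by tensor operations have a {\it semisimplification}, which is the category of representations of a reductive group $H_\lambda\subset GL_d$, where $d=|\sdim L(\lambda)|$. Indecomposable summands of non-zero superdimension correspond to irreducible representations of $H_\lambda$. The problem is therefore to find this group. For $GL(n|n)$ this programme is due to Heidersdorf and Weissauer \cite{HW1,HW2}. For $\p(n)$, the number $d$ was computed by Entova-Aizenbud and Serganova \cite{ES}, but we know of no description of the groups.

By \cite{ES}, $d\ne0$ exactly when the cap diagram of $\lambda$ is {\it worthy}. Its caps then pair up into $\lfloor n/2\rfloor$ {\it nodes}, which form a rooted forest, and $d>1$ if and only if the forest has at least two leaves. The {\it crown} of $\lambda$ is obtained by deleting the unpaired cap, if there is one, and then deleting the root for as long as it is unique; see Section~\ref{ssec:worthy}. Let $G_\lambda$ be the derived group of the identity component of $H_\lambda$.

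\begin{main}
Assume that $\sdim L(\lambda)=\pm d$ with $d>1$.
\begin{enumerate}[1.)]
\item The group $G_\lambda$ is almost simple and acts irreducibly on $\C^d$.
\item If $\lambda$ has at least three leaves, then $G_\lambda$ is $SL_d$, $SO_d$ or $Sp_d$. It is $SL_d$ if the crown is not symmetric. If $\lambda$ is symmetric, it is $Sp_d$ or $SO_d$ according as the reflection interchanges an odd or an even number of pairs of nodes.
\item If $\lambda$ has two leaves, so that its crown consists of two chains of $a$ and $b$ nodes, then $G_\lambda$ is $SL_d$, $SO_d$, $Sp_d$, or the image of $SL_{a+b}$ in $GL(\Lambda^a\C^{a+b})$. It is $SL_d$ if $a=1$ or $b=1$.
\item Let $\lambda^1,\dots,\lambda^t$ be such weights for $\p(n)$. Assume that no two have congruent crowns, and that no two have exactly two leaves at the same distance. Then the group attached in the same way to $\bigoplus_iL(\lambda^i)$ is $\prod_iG_{\lambda^i}$.
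\end{enumerate}
\end{main}

In the situation of 4.), the product $L(\lambda^1)\otimes\dots\otimes L(\lambda^t)$ thus has {\it exactly one} indecomposable summand of non-zero superdimension. If $G_\lambda=SL_d$, then $L(\lambda)^{\otimes a}\otimes(L(\lambda)^*)^{\otimes b}$ decomposes, up to superdimension zero, by the Littlewood--Richardson rule for $GL_d$. The cases in which the theorem leaves more than one possibility are discussed in Section~\ref{ssec:examples}.

From \cite{HW2} we take the strategy of induction along the Duflo--Serganova functor $\DS$. Three points require new arguments.
\begin{enumerate}
\item The functor computed in \cite{ES} does not annihilate the simple modules of superdimension zero, even after iteration, so we need other odd elements. Theorem~\ref{thm:DS} treats them simultaneously. The idea of using translation functors for such computations comes from \cite{HW1,ES,GH}.
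\item The reduction of a simple module need not be semisimple. The induction therefore runs over a larger class of modules, introduced in Section~\ref{ssec:desc}.
\item Induction alone does not show that the identity component acts irreducibly. We deduce this from three tensor filtrations which single out three distinct lines in a plane. This is the configuration which makes the tangent bundle of $\mathbb P^2$ indecomposable in Klyachko's classification \cite{Kl}.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:caps} collects the combinatorics and the results of \cite{B} that we use. In Section~\ref{sec:DS} we compute Duflo--Serganova functors on simple modules. In Section~\ref{sec:irr} we introduce the Tannaka groups and prove irreducibility. The groups are identified in Section~\ref{sec:groups}.

\section{The periplectic Lie superalgebra and cap diagrams}\label{sec:caps}

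\subsection{The category $\F_n$}
We work over $\C$ with the conventions of \cite{B}. Thus $\p(n)=\g_{-1}\oplus\g_0\oplus\g_1$ acts on $V_n=\C^{n|n}$, and $\g_0=\mathfrak{gl}(n)$. The roots of $\g_1$ are $\varepsilon_i+\varepsilon_j$ for $i\le j$, and those of $\g_{-1}$ are $-\varepsilon_i-\varepsilon_j$ for $i<j$.

Let $\Lambda_n$ be the set of integer sequences $\lambda_1\ge\dots\ge\lambda_n$, and put $|\lambda|=\sum\lambda_i$. We write $L(\lambda)$ for the simple module with highest weight $\lambda$ with respect to $\mathfrak b_0\oplus\g_{-1}$, and $P(\lambda)$ for its projective cover in $\F_n$. The module $\det=L(1,\dots,1)$ is one-dimensional. We ignore the parity switch $\Pi$ except when discussing parities or superdimensions. In $L(\lambda)$, the parity of a vector of weight $\nu$ differs from that of the highest weight vector by $(|\nu|-|\lambda|)/2$.

\subsection{Cap diagrams and translation functors}
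The weight diagram of $\lambda$ has balls at the positions $\lambda_i+n-i\in\Z$. Read empty positions as opening brackets and balls as closing brackets. Join each ball to its partner by a {\it cap}, and draw a vertical {\it ray} at each unmatched position. We identify $\lambda$ with this {\it cap diagram}.

The {\it children} of a cap are the caps immediately below it. A cap is {\it small} if it has no children, and {\it maximal} if it is not a child. Tensoring with $\det$ translates the diagram by one step. Two diagrams are {\it congruent} if they differ by a translation or a reflection, and a diagram is {\it symmetric} if some reflection preserves it.

Let $e_k$ be the Temperley--Lieb operation on cap diagrams: it joins the two strands ending at $k-1$ and $k$, and creates a new cap $(k-1,k)$. The result is $0$ if a loop is formed or two rays are joined.

The translation functor $\Theta_k$ is the generalized $k$-eigenspace of $\Omega=2\sum X_i\otimes X^i$ on $-\otimes V_n$. Here $\{X_i\}$ and $\{X^i\}$ are dual bases of $\p(n)$ and of its invariant complement in $\mathfrak{gl}(n|n)$. We use the following results of \cite{B}.
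\begin{enumerate}[(F1)]
\item If $\lambda$ is {\it typical}, that is, all its caps are small, then $L(\lambda)$ is free over $\Lambda(\g_{-1})$ \cite[Lemma 3.4.1]{B}.
\item The functor $\Theta_k$ is exact with left adjoint $\Theta_{k+1}$, and $\Theta_{k+1}P(\kappa)\cong P(e_k\kappa)$, read as $0$ if $e_k\kappa$ vanishes \cite[Proposition 4.4.1, Lemmas 7.2.1, 7.2.3]{B}; compare \cite{N}. Hence $[\Theta_kL(\lambda):L(\kappa)]$ is $1$ if $e_k\kappa=\lambda$, and $0$ otherwise.
\item If two simple modules have a non-split extension, then one diagram, say $\kappa$, arises from the other, $\kappa'$, by sliding balls along solid arrows or along dashed arrows of $\kappa'$ \cite[Corollary 6.3.4]{B}. By the definition of these arrows, a ball may land on a ray but never passes one. So $\kappa$ and $\kappa'$ have equally many balls strictly to the left of any ray of $\kappa'$.
\end{enumerate}

Number the rays of $\kappa\in\Lambda_s$ consecutively, giving the ray at position $p$ the number
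$$p+\#\{\text{caps to its right}\}-\#\{\text{caps to its left}\}.$$
For $\tau\in\Lambda_r$, define $\kappa*\tau\in\Lambda_{s+r}$ by joining the rays numbered $i$ and $j$ for every cap $(i,j)$ of $\tau$. This product is associative, and $e_k(\kappa*\tau)=(e_k\kappa)*\tau$ whenever $e_k\kappa$ does not vanish. We say that $\lambda$ {\it contains} $\kappa$ if every cap of $\kappa$ is a cap of $\lambda$. Equivalently, $\lambda=\kappa*\tau$ for a unique $\tau$.

An element of $\Lambda_2$ is either typical or of the form $\langle z\rangle=(z,z)$, with nested caps $(z-1,z)$ and $(z-2,z+1)$.

\begin{example}
Every diagram made of two such pairs side by side is a translate of
\begin{equation}\label{eq:swap}
(p,p,0,0)=\langle0\rangle*\langle p\rangle=\langle p+2\rangle*\langle2\rangle\qquad\text{for some }p\ge2.
\end{equation}
\end{example}

\subsection{Worthy diagrams}\label{ssec:worthy}
A diagram is {\it worthy} if its caps, apart from one maximal cap when $n$ is odd, can be partitioned into pairs consisting of a cap and one of its children. This is a reformulation of the notion in \cite{ES}. The partition is unique, because the outer cap of a pair encloses an odd number of caps and every other cap encloses an even number.

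The pairs are the {\it nodes}. Nesting makes them a forest, whose {\it roots} are the outermost nodes. A {\it leaf} is a node of the form $\langle z\rangle$, and we call $z$ its position. For odd $n$ let $\lambda^\circ$ be $\lambda$ without its unpaired cap, and for even $n$ put $\lambda^\circ=\lambda$.

Let $\mu\in\Lambda_{2m}$ be worthy. We write $\mu_i$ for the diagram obtained by deleting a root $i$; from now on subscripts on $\mu$ have only this meaning. The $\mu_i$ are exactly the worthy $\kappa$ with $\mu=\kappa*\langle z\rangle$ for some $z$. Therefore
$$Z(\mu)=\{z\in\Z^m\mid\mu=\langle z_m\rangle*\dots*\langle z_1\rangle\}$$
is in bijection with the ways of deleting all nodes, one root at a time. The coordinate $z_m$ is the position of the leaf deleted last. The intermediate diagrams are the {\it states} of $\mu$. If $\lambda$ has at least two leaves, its {\it crown} is the largest state of $\lambda^\circ$ with more than one root.

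\section{Duflo--Serganova functors on simple modules}\label{sec:DS}

\subsection{Filtrations}\label{ssec:filt}
For an odd element $x$ with $x^2$ semisimple, $\DS_xM$ is the cohomology of $x$ on the kernel of $x^2$ in $M$; see \cite{GHSS}. This is a symmetric tensor functor. It turns short exact sequences into periodic long exact sequences with odd connecting maps.

If $x\in\p(r)$ and $\p(r)\times\p(n-r)\subset\p(n)$, then $\DS_x$ maps $\F_n$ to $\F_{n-r}$. The composition factors of $\DS_xM$ arise from those of the modules $\DS_xL$, for $L$ running over the factors of $M$, by cancelling pairs $L',\Pi L'$. We call a module {\it coherent} if it has no such pair of factors.

Suppose that $x^2$ is diagonal, and let $f$ be a real linear function on weights. It defines a filtration on $\DS_xM$, whose term $F^a$ consists of the classes with a representative supported on weights $\nu$ with $f(\nu)\ge a$. This filtration is compatible with tensor products. Indeed, choose a basis adapted both to $f$ and to the flag $\operatorname{im}x\subset\ker x$. It exhibits the complex as a filtered direct sum of its cohomology and an acyclic complex.

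If $x=x'+x''$ is a sum of $f$-homogeneous terms and $x'$ has the smaller degree, there is a natural multiplicative spectral sequence with odd differentials converging to $\gr\DS_xM$. We need two cases.
\begin{itemize}
\item If $x'$ and $x''$ involve disjoint sets of coordinates, it starts from $\DS_{x''}\DS_{x'}M$.
\item If $x'^2=x''^2=0$, it starts from $\DS_{x'}M$, on which $x^2=[x',x'']$ acts trivially.
\end{itemize}
It degenerates if the starting term is coherent. A morphism which induces an isomorphism of starting terms induces an isomorphism of filtered spaces.

Let $u_k\in\g_{-1}$ and $v_k\in\g_1$ be root vectors of weights $\mp(\varepsilon_{2k-1}+\varepsilon_{2k})$, and put $z_k(\nu)=(\nu_{2k-1}+\nu_{2k})/2$. The functors $\DS_{u_k}$ and $\DS_{v_k}$ are graded by $z_k$. The square of $u_k+v_k$ is diagonal, and all three of $u_k$, $v_k$, $u_k+v_k$ have zero cohomology on the corresponding copy of $V_2$.

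\subsection{The multiplicity theorem}
Let $\p(r)$ occupy the first $r$ coordinates. A {\it reduction functor} is a composite $R$ of functors $\DS_{x_k}$, where the $x_k\in\p(r_k)$ involve disjoint sets of coordinates, $\sum r_k=r$, and $\DS_{x_k}V_{r_k}=0$. Then $R(V_r)=0$.

A morphism of $\p(r)$-modules is a {\it weak equivalence} if all reduction functors send it to an isomorphism. We write $\sim$ for the equivalence relation generated by weak equivalences. For $M\in\F_n$ and $\kappa\in\Lambda_{n-r}$, consider the $\p(r)$-module
$$M[\kappa]=\Hom_{\p(n-r)}(P(\kappa),M).$$
By exactness, $R(M[\kappa])=(RM)[\kappa]$. The dimension of this space is $[RM:L(\kappa)]$.

\begin{lemma}\label{lem:commute}
There is a natural weak equivalence $M[e_k\kappa]\to(\Theta_kM)[\kappa]$.
\end{lemma}
\begin{proof}
The argument is that of \cite{ES}. The inclusion $M\otimes V_{n-r}\to M\otimes V_n$ has complement $M\otimes V_r$, which every $R$ kills. In the standard bases, $X^i$ has a non-zero component in $\operatorname{End}(V_{n-r})$ only if $X_i\in\p(n-r)$. So the compression of $\Omega$ to $M\otimes V_{n-r}$ is the operator $\Omega$ of $\p(n-r)$. Hence inclusion followed by projection is a weak equivalence between the two generalized $k$-eigenspaces. Now apply $[\kappa]$ and use (F2) for $\p(n-r)$.
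\end{proof}

\begin{theorem}\label{thm:DS}
Let $\kappa\in\Lambda_{n-r}$.
\begin{enumerate}[1.)]
\item Let $g$ be a morphism in $\F_n$ whose kernel and cokernel have no factor $L(\lambda)$ with $\lambda$ containing $\kappa$. Then $g[\kappa]$ is a weak equivalence.
\item For $\tau\in\Lambda_r$ we have $L(\kappa*\tau)[\kappa]\sim L(\tau)$.
\end{enumerate}
In particular, $[RL(\lambda):L(\kappa)]$ equals $\dim RL(\tau)$ if $\lambda=\kappa*\tau$, and is zero if $\lambda$ does not contain $\kappa$.
\end{theorem}
\begin{proof}
Let $b_1>\dots>b_s$ be the balls of $\kappa$. Choose a diagram $\kappa'$ with balls $a_1>\dots>a_s$ far to the left, and put
$$w=w_s\cdots w_1,\qquad w_i=e_{b_i}\cdots e_{a_i+2}\,e_{a_i+1}.$$
Then $w\kappa'=\kappa$, since $w_i$ slides a ball from $a_i$ to $b_i$. On an arbitrary diagram, $w_i$ joins the strands at $a_i$ and $a_i+1$, shifts the positions $a_i+2,\dots,b_i$ two steps to the left, and creates the cap $(b_i-1,b_i)$. The $s$ caps created in this way survive, and they do not depend on the diagram. So $w\lambda'$ contains $\kappa$ whenever it does not vanish.

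By (F2) and Lemma~\ref{lem:commute}, there is a composite $\Theta_w$ of translation functors with
$$M[\kappa]\sim(\Theta_wM)[\kappa'],\qquad[\Theta_wL(\lambda):L(\lambda')]=\delta_{w\lambda',\lambda}.$$
Thus $\Theta_wL(\lambda)=0$ unless $\lambda$ contains $\kappa$. In 1.), the map $\Theta_wg$ is therefore an isomorphism, which proves that part.

Since $w(\kappa'*\tau')=\kappa*\tau'$, the only factor of $\Theta_wL(\kappa*\tau)$ whose diagram contains $\kappa'$ is $L(\kappa'*\tau)$, and it occurs once. By 1.) we get $L(\kappa*\tau)[\kappa]\sim L(\kappa'*\tau)[\kappa']$.

If $\kappa'$ is far enough to the left, the weight $\kappa'*\tau$ is the concatenation $(\tau,\kappa')$. Grade $\p(n)$ and $L=L(\tau,\kappa')$ by the sum of the last $s$ coordinates. The degree zero part of $\p(n)$ is $\p(r)\oplus\mathfrak{gl}(s)$, and the negative part lies in $\mathfrak b_0\oplus\g_{-1}$. So the lowest component of $L$ is $L(\tau)\boxtimes V(\kappa')$, where $V(\kappa')$ is the simple $\mathfrak{gl}(s)$-module of highest weight $\kappa'$.

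Restriction to a copy of $V(\kappa')$ which generates $P(\kappa')$ embeds $L[\kappa']$ into $L(\tau)$. Each copy of $V(\kappa')$ in the lowest component accounts for one $\p(s)$-composition factor $L(\kappa')$. Hence the dimensions agree, and $L[\kappa']\cong L(\tau)$.
\end{proof}

For $r=1$ this recovers the multiplicity formula of \cite{ES}.

\subsection{Descendants}\label{ssec:desc}
For even $n$ put $R_r=\DS_{u_r}\cdots\DS_{u_1}$. It is graded by $z=(z_1,\dots,z_r)$, and we set $\tau(z)=\langle z_r\rangle*\dots*\langle z_1\rangle$.

For odd $n$ we first apply $\DS_y:\F_n\to\F_{n-1}$, where $y$ has weight $2\varepsilon_1$. This adds a degree $z_0$, and a last factor $(z_0)\in\Lambda_1$ to $\tau(z)$. In both cases $\Phi=R_{\lfloor n/2\rfloor}$ takes values in vector superspaces.

\begin{proposition}\label{prop:coh}
The composition factors of the degree $z$ part of $R_rL(\lambda)$ are the $L(\kappa)$ with $\kappa*\tau(z)=\lambda$, each occurring once. The module $R_rL(\lambda)$ is coherent.
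\end{proposition}
\begin{proof}
For $\p(2)$, the functor $\DS_{u_1}$ kills the typical simple modules by (F1), and sends $L(\langle z\rangle)=\det^z$ to a line in degree $z$. The simple $\p(1)$-modules are one-dimensional. So the list follows from Theorem~\ref{thm:DS} by induction on $r$, once we show that it allows no cancellation.

If $L(\kappa)$ is listed in degrees $z$ and $z'$, then $\tau(z)=\tau(z')$. The sequences $z$ and $z'$ record two orders of deleting the nodes of this diagram, and they share the entry $z_0$ if $n$ is odd. Any two such orders are connected by transpositions of consecutive incomparable nodes. By \eqref{eq:swap}, a transposition changes $z_1+\dots+z_r$ by $\pm4$. So the two copies of $L(\kappa)$ have the same parity.
\end{proof}

In particular, $\Phi L(\lambda)=0$ if $\lambda$ is not worthy. If $\lambda$ is worthy, then $\Phi L(\lambda)$ is purely even or purely odd, and its set of degrees $(z_1,\dots,z_m)$ is $Z(\lambda^\circ)$. This gives the formula $|\sdim L(\lambda)|=|Z(\lambda^\circ)|$ of \cite{ES}. The reflection $p\mapsto-1-p$ sends $\tau(z)$ to $\tau(-z)$, so it sends a worthy $\lambda$ to the diagram of $L(\lambda)^*$; compare \cite{N}.

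\begin{proposition}\label{prop:split}
An indecomposable summand of $R_rL(\lambda)$ has at most one worthy composition factor.
\end{proposition}
\begin{proof}
By Krull--Schmidt we may fix the degree $z$. Put $\tau=\tau(z)$. For each factor $L(\kappa)$, the equation $\kappa*\tau=\lambda$ embeds the caps of $\tau$ among those of $\lambda$. If $\kappa$ is worthy, the nodes of $\lambda$ are those of $\kappa$ together with those of $\tau$. So a worthy $\kappa$ is determined by the images of the non-small caps of $\tau$. It suffices to show that these images agree for two factors $L(\kappa)$, $L(\kappa')$ related as in (F3).

Let $\rho_j$ and $\rho'_j$ be the positions of the rays numbered $j$ in $\kappa$ and $\kappa'$. The balls of $\lambda$ are those of $\kappa$ and the $\rho_t$ for $t$ a ball of $\tau$, and likewise for $\kappa'$. Count the balls of $\lambda$ to the left of $\rho'_j$ using (F3). For a ball $t$ of $\tau$ we find that $\rho_t<\rho'_j$ if and only if $t<j$. Thus
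$$\rho'_t\le\rho_t<\rho'_{t+1}.$$

Let $t$ be the right end of a non-small cap of $\tau$, so that $t-1$ is a ball as well. If $\rho_t>\rho'_t$, the cap of $\lambda$ ending at $\rho_t$ is a cap of $\kappa'$ lying to the right of $\rho'_t$. But it encloses $\rho_{t-1}<\rho'_t$, a contradiction. Hence $\rho_t=\rho'_t$.
\end{proof}

\begin{definition}
A {\it descendant of type $\mu$} is an indecomposable summand of some $R_rL(\lambda)$ which has the worthy factor $L(\mu)$. For odd $n$, we also regard a worthy $L(\lambda)$ as a descendant of type $\lambda^\circ$. We always choose the parity so that the superdimension is positive.
\end{definition}

Call a module {\it unworthy} if it has no worthy factor. For even $n$ this class is preserved by $\DS_{u_1}$, and hence by $\DS_{u_1+v_1}$ and $\DS_{u_1+u_2}$. So for a descendant $M\in\F_{2m}$ of type $\mu$, the two propositions give
\begin{equation}\label{eq:branch}
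M':=\DS_{u_1}M=\bigoplus_{i\text{ a root of }\mu}M_i\ \oplus\ (\text{an unworthy module}),
\end{equation}
where $M_i$ is a descendant of type $\mu_i$. For odd $n$ we put $M'=\DS_yM$. Then \eqref{eq:branch} holds with a single summand $M_1$, of the same type as $M$.

\section{Tannaka groups and irreducibility}\label{sec:irr}

\subsection{Tannaka groups}
Let $M\in\F_n$ be such that $\Phi M$ is purely even. Let $\mathcal C(M)$ be the category generated by $M$ under tensor products, duals, direct sums and summands. All its superdimensions are non-negative.

Its quotient $\overline{\mathcal C}(M)$ by the negligible morphisms is semisimple. The simple objects are the indecomposable modules of non-zero superdimension; see \cite{EO}. By \cite[Th\'eor\`eme 7.1]{D2}, $\overline{\mathcal C}(M)$ is the category of representations of a reductive group $H(M)$. We write $G(M)$ for the derived group of $H(M)^0$, and $\s(M)$ for its Lie algebra. Thus $G_\lambda=G(L(\lambda))$.

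Let $\mathcal C'(M)$ be the quotient of $\mathcal C(M)$ by the morphisms which factor through an object of superdimension zero. In it, every object has a vanishing exterior power. For such categories Andr\'e--Kahn and O'Sullivan proved the following \cite[\S\S13--16]{AK}, \cite{OS}:
\begin{quote}
The projection $\pi:\mathcal C'(M)\to\overline{\mathcal C}(M)$ has a symmetric monoidal section $\sigma$. Every symmetric tensor functor $K$ from the representations of a reductive group to $\mathcal C'(M)$ is isomorphic to $\sigma\pi K$ as a tensor functor.
\end{quote}
Fix $\sigma$ and an isomorphism $\sigma\pi M\cong M$. A symmetric tensor functor $\Psi$ from $\mathcal C(M)$ to vector spaces factors through $\mathcal C'(M)$. The fibre functor $\Psi\sigma$ then realizes $H(M)$ inside $GL(\Psi M)$. We use three properties.
\begin{enumerate}[(T1)]
\item A tensor grading of $\Psi$ by $\Z^k$ comes from a homomorphism $(\C^\times)^k\to H(M)^0$.
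\item A tensor filtration of $\Psi$ is split by a cocharacter of $H(M)^0$ \cite[IV.2.4]{Sa}. So it is compatible with every decomposition $\Psi M=W\oplus W'$ of $H(M)^0$-modules. Moreover $\gr W$ is an $H(M)^0$-submodule for the functor $\gr\Psi$.
\item Suppose $\Psi=\Psi'R$ for a tensor functor $R:\mathcal C(M)\to\mathcal C(RM)$. Then $H(M)$ contains the conjugate of $H(RM)$ by $\Psi'(g)$, for some endomorphism $g$ of $RM$. This follows from the quoted result with $K=R\sigma$.
\end{enumerate}
In particular, for a descendant $M$, the group $H(M)$ contains $H(M')$. The latter acts on $\Phi M=\bigoplus_i\Phi M_i$ and surjects onto each $H(M_i)$.

\subsection{Three lines in a plane}
Put $D=u_1+v_1$ and $x=D+u_2$. For a $\p(4)$-module $N$, let $F_1,F_2,F_3$ be the filtrations of $\DS_xN$ defined by $-z_2$, $z_1+z_2$ and $z_2$. Their spectral sequences start from
\begin{equation}\label{eq:pages}
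\DS_{u_2}\DS_DN,\qquad\DS_{u_1+u_2}N,\qquad\DS_D\DS_{u_2}N.
\end{equation}
Let $F_4$ be the filtration of the last space defined by $-z_1$. Its spectral sequence starts from $\DS_{v_1}\DS_{u_2}N$. We write $\gr_3$ for the associated graded with respect to $F_3$.

\begin{lemma}\label{lem:three}
Let $L=L(p,p,0,0)$ with $p\ge2$. Then $\DS_xL$ is a plane, and the four spectral sequences degenerate. The filtrations $F_1,F_2,F_4$ have two jumps each, and so define lines $\ell_1,\ell_2\subset\DS_xL$ and $\ell_4\subset\gr_3\DS_xL$. There is a unique line $\ell_3$ with $\gr_3\ell_3=\ell_4$. The lines $\ell_1,\ell_2,\ell_3$ are distinct.
\end{lemma}
\begin{proof}
By \eqref{eq:swap}, the degrees $(z_1,z_2)$ are
\begin{equation}\label{eq:deg}
(p,0),\ (2,p+2)\ \text{ on }\DS_{u_2}\DS_{u_1}L,\qquad(0,p),\ (p+2,2)\ \text{ on }\DS_{u_1}\DS_{u_2}L,
\end{equation}
and all these classes have the same parity. The same holds with $v_1$ in place of $u_1$, and with $D$ if we forget $z_1$. Indeed, by Theorem~\ref{thm:DS} the factors of $\DS_{u_2}L$ are one-dimensional, and any further factors of $\DS_{v_1}L$ or $\DS_DL$ are typical.

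So all spectral sequences starting from these spaces degenerate, and $F_1,F_2,F_4$ have two jumps. The line $\ell_4$ has degree $(0,p)$. Hence $\ell_3=F_3^p$ if $p>2$, while for $p=2$ the filtration $F_3$ has a single jump and $\ell_3=\ell_4$.

{\it Weights of $L$.} We have $z_1+z_2\ge p$ on $L$. By the description of the lowest component in the proof of Theorem~\ref{thm:DS}, also $z_2\ge0$, with equality only on the line of the highest weight vector $c$. This vector has degree $(p,0)$.

The diagram is symmetric, and $L^*\cong L\otimes\det^{-p-2}$. Using also the Weyl group, we obtain $z_1+z_2\le p+4$ and $z_1\le p+2$. Equality holds in the last bound only on a line $\C e$, of degree $(p+2,2)$. By \eqref{eq:deg}, $e$ has a non-zero class in $\DS_{u_2}L$.

Finally, $L\otimes\det^{-p}=L(0,0,-p,-p)$ is a subquotient of $V_4^{\otimes2p}$, whose highest weight vector is found in the tensor power of the odd part of $V_4$. So $z_1-z_2\le p$ on $L$.

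The vector $c$ is killed by $u_1$, $v_1$ and $u_2$, and it is the only vector with $z_2=0$. By \eqref{eq:deg} and degeneration, it has a non-zero class for each of the differentials $x$, $u_1+u_2$ and $v_1+u_2$. In particular it spans $\ell_1$.

{\it We have $\ell_1\ne\ell_2$.} The line $\ell_2$ is spanned by a cocycle $s$ on which $z_1+z_2=p+4$. If $c-s\in xL$, then the component with $z_1+z_2=p$ gives $c\in(u_1+u_2)L$, which is false.

{\it We have $\ell_2\ne\ell_3$.} The class of $s$ in $\DS_{u_1+u_2}L$ is non-zero. By \eqref{eq:deg}, it has no representative supported in $z_2>2$. Since $z_1\le p+2$, the lowest $z_2$-component of $s$ is a non-zero multiple of $e$. So $\gr_3\ell_2$ is spanned by the class of $e$, and differs from $\ell_4$.

{\it We have $\ell_1\ne\ell_3$.} The operator $v_1+u_2$ raises $z_1-z_2$ by one, and $c$ is not in its image. So there is a linear form $\psi$ on $L$, supported on $z_1-z_2=p$, with $\psi(c)=1$ and $\psi\circ(v_1+u_2)=0$. Since $u_1$ lowers $z_1-z_2$, also $\psi\circ u_1=0$. Thus $\psi$ is defined on $\DS_xL$. The line $\ell_3$ has a representative supported in $z_2\ge2$ with no component along $e$. Such a vector has no component with $z_1-z_2=p$. So $\psi$ vanishes on $\ell_3$ but not on $\ell_1$.
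\end{proof}

Now let $M\in\F_{2m}$ be a descendant of type $\mu$. Let $i,j$ be roots of $\mu$ with $i$ to the left of $j$, and let $\kappa$ be obtained by deleting both. We use \eqref{eq:branch} with the conjugate element $u_2$ in place of $u_1$. By coherence, the spectral sequences \eqref{eq:pages} degenerate for $M$. So $U=(\DS_xM)[\kappa]$ is a plane, and
$$\gr_3U=U_i\oplus U_j,\qquad\text{where }U_k=(\DS_DM_k)[\kappa].$$

\begin{proposition}\label{prop:three}
The filtrations $F_1,F_2$ define lines $\ell_1,\ell_2\subset U$. There is a unique line $\ell_3$ with $\gr_3\ell_3=U_j$, and these three lines are distinct.
\end{proposition}
\begin{proof}
First let $M=L(\mu)$. Then $\mu=\kappa*\tau$, where $\tau$ is a translate of some $(p,p,0,0)$, and $M[\kappa]\sim L(\tau)$ by Theorem~\ref{thm:DS}. The four starting terms are given by reduction functors. So Lemma~\ref{lem:three} applies to $U$, and it remains to see that $\ell_4=U_j$.

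The only factors of $\DS_{u_2}M$ whose diagrams contain $\kappa$ are $L(\mu_i)$ and $L(\mu_j)$. By Theorem~\ref{thm:DS}, the $\p(2)$-modules $M_i[\kappa]$ and $M_j[\kappa]$ are weakly equivalent to powers of $\det$. The smaller power belongs to $M_j$, since $\mu_j$ retains the left root. As $F_4$ is the direct sum of its restrictions to $U_i$ and $U_j$, we get $\ell_4=U_j$.

In general there are maps $M\hookleftarrow N\twoheadrightarrow L(\mu)$ with unworthy kernels and cokernels. This property persists under $\DS_{u_2}$ and the functors \eqref{eq:pages}. Since $\kappa$ is worthy, the maps identify the three planes $U$ together with $F_1,F_2,F_3$.

They also identify the lines $U_j$. Indeed, the preimages in $\DS_{u_2}N$ of $M_j$ and of $L(\mu)_j$ both have $L(\mu_j)$ as their only worthy factor. This factor has multiplicity one in $\DS_{u_2}N$, so both preimages are unworthy modulo their intersection.
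\end{proof}

\subsection{Irreducibility of the identity component}

\begin{theorem}\label{thm:irr}
For every descendant $M$, the group $H(M)^0$ acts irreducibly on $\Phi M$.
\end{theorem}
\begin{proof}
We use induction on $n$. The $H(M')^0$-modules $\Phi M_k$ are then irreducible. They are pairwise non-isomorphic by (T1), since the sets $Z(\mu_k)$ are disjoint. If there is only one of them, we are done. So assume that $n=2m$ and that the type $\mu$ has at least two roots.

The assertion does not depend on the fibre functor, and we use $\Psi=\Phi\circ\DS_x$. It is graded by $(z_3,\dots,z_m)$ and inherits the tensor filtrations $F_1,F_2,F_3$. The module $\DS_xM$ has the same factors as $R_2M$, and all $R_rM$ are coherent. So each step of $\Phi$ is exact on the modules having only these factors, with their given parities.

It follows that all spectral sequences leading from $\Phi\DS_D\DS_{u_2}$ to $\gr_3\Psi$ degenerate for $M$. By counting dimensions they degenerate on all of $\mathcal C(M)$. This gives an isomorphism of tensor functors
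$$\gr_3\Psi\cong\Psi'\circ\DS_{u_2},\qquad\Psi'=\Phi\circ\DS_D.$$

Suppose that $\Psi M=W\oplus W'$ is a non-trivial decomposition of $H(M)^0$-modules. A map between different summands in \eqref{eq:branch} has unworthy image, so endomorphisms of $\DS_{u_2}M$ preserve each $\Psi'M_k$. By (T2) and (T3), both $\gr_3W$ and $\gr_3W'$ are therefore sums of some of the spaces $\Psi'M_k$. After possibly exchanging $W$ and $W'$, we find roots $i,j$, with $i$ to the left of $j$, such that $\Psi'M_i\subset\gr_3W'$ and $\Psi'M_j\subset\gr_3W$.

Let $\kappa$ be obtained by deleting $i$ and $j$, and fix a degree $(z_3,\dots,z_m)\in Z(\kappa)$. On the modules considered above, the component of $\Phi$ of this degree is an exact functor. It is one-dimensional on $L(\kappa)$ and kills the other simple modules, so it is isomorphic to $[\kappa]$. Hence the component of $\Psi M$ of this degree is the plane $U$ of Proposition~\ref{prop:three}, with its filtrations.

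By (T1), $U=(U\cap W)\oplus(U\cap W')$. We have $\gr_3(U\cap W)=U_j$, so $U\cap W=\ell_3$. By (T2), each of $\ell_1$ and $\ell_2$ equals $U\cap W$ or $U\cap W'$. This contradicts Proposition~\ref{prop:three}.
\end{proof}

\section{Identification of the groups}\label{sec:groups}

\subsection{Weights}
Let $M$ be a descendant of type $\mu$ with $m$ nodes. By (T1), an $m$-dimensional torus acts on $\Phi M$ through $H(M)^0$, with set of weights $Z(\mu)$. Let $\zeta\in\Lie H(M)$ be the element acting by $z_m$. Its eigenvalues are the positions of the leaves. Deletion orders are shuffles of deletion orders of the trees, so for each tree $T$ of $\mu$,
\begin{equation}\label{eq:prop}
\text{the proportion of weights whose last leaf lies in $T$ is }|T|/m.
\end{equation}
Let $\Delta(\mu)$ be the set of differences of the positions of two distinct leaves.

\begin{lemma}\label{lem:ad}
The set of non-zero eigenvalues of $\operatorname{ad}\zeta$ on $\s(M)$ is $\Delta(\mu)$.
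\end{lemma}
\begin{proof}
Every eigenvalue is a difference of weights. Conversely, any two leaves form a state of $\mu$. So $R_{m-2}M$ has a summand $N\in\F_4$ which is a descendant of that type. By Theorem~\ref{thm:irr}, $\s(N)=\mathfrak{sl}_2$, and the difference of the two positions is an eigenvalue on it. Now $H(N)$ is a quotient of the subgroup $H(R_{m-2}M)$ of $H(M)$, compatibly with $\zeta$.
\end{proof}

\begin{lemma}\label{lem:crown}
Let $\mu,\mu'\in\Lambda_{2m}$ be worthy with at least two leaves. If $Z(\mu')=Z(\mu)+c$ for some $c\in\Z^m$, then their crowns are translates of each other.
\end{lemma}
\begin{proof}
Translate $\mu'$ so that $c_m=0$. We may assume that the crown of $\mu$ has $m_0$ nodes and that of $\mu'$ has at most $m_0$. Suppose that the last $s$ entries of $c$ vanish, where $1\le s<m_0$. Then $\mu$ and $\mu'$ have the same states with $s$ nodes.

For such a state $\kappa$, let $S$ and $S'$ be the sets of $z$ for which $\kappa*\langle z\rangle$ is a state of $\mu$ and of $\mu'$. Then $S'=S+c_{m-s}$. A diagram $\kappa*\langle z\rangle$ with several roots is the union of two of its states with $s$ nodes. So it is a state of $\mu$ if and only if it is a state of $\mu'$.

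If $s\ge2$, choose $\kappa$ meeting two trees of the crown of $\mu$. Then $S\subset S'$, and hence $c_{m-s}=0$. If $s=1$, let $\kappa=\langle q\rangle$ be the leftmost leaf. Then $\kappa*\langle z\rangle$ has a single root only for $|z-q|\le1$, while the other leaves give $z\ge q+2$. So $\max S=\max S'$, and again $c_{m-s}=0$.

Thus the crown of $\mu$ is a state of $\mu'$ with several roots and $m_0$ nodes. It is therefore the crown of $\mu'$.
\end{proof}

\subsection{Two leaves}

\begin{proposition}\label{prop:two}
If $\mu$ has two leaves, then $\s(M)$ is simple, and $G(M)$ is as in part 3.) of the Main Theorem.
\end{proposition}
\begin{proof}
We first show by induction that the ideal of $\Lie H(M)$ generated by $\zeta$ acts irreducibly. The corresponding ideal of $\Lie H(M')$ acts irreducibly on each $\Phi M_i$. These modules are non-isomorphic by \eqref{eq:prop}. By Theorem~\ref{thm:irr}, $\Phi M$ is isotypic under any ideal of $\Lie H(M)$, and the claim follows.

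Hence $\zeta$ has a non-zero component in every simple factor of $\s(M)$. It has only two eigenvalues, so there is only one factor.

The irreducible representations of simple Lie algebras which admit a semisimple element with exactly two eigenvalues are listed in \cite[1.3]{D1} and \cite{Se}. They are:
\begin{itemize}
\item the standard representations of the classical Lie algebras;
\item the exterior powers $\Lambda^k\C^N$ of $\mathfrak{sl}_N$, with multiplicities in the ratio $k:(N-k)$;
\item the spin and half-spin representations, with equal multiplicities.
\end{itemize}
Here $d=\binom{a+b}a$, and the ratio of the multiplicities is $a:b$. In the second case this forces $\{k,N-k\}=\{a,b\}$. In the third case $a=b$ and $\binom{2a}a$ is a power of $2$, so $d=2$. If $a=1<b$, the unequal multiplicities exclude $SO_d$ and $Sp_d$.
\end{proof}

\subsection{At least three leaves}

\begin{proposition}\label{prop:many}
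If $\mu$ has at least three leaves, then $d=\sdim M\ge6$, and $G(M)$ is $SL_d$, $SO_d$ or $Sp_d$. It is not $SO_8$.
\end{proposition}
\begin{proof}
Let the crown have $m_0$ nodes. If it has at least three trees, then $d=6$ for $m_0=3$, and $d\ge m_0(m_0-1)\ge12$ otherwise. If it has two trees, then $m_0\ge4$ and $d\ge2m_0$. For $m_0=4$ we then have $d=8$, and $\zeta$ has multiplicities $2,3,3$, in this order or its reverse. So $d\ge6$ and $d\neq7$, and for $d=8$ the $\s(M)$-module $\Phi M$ is not self-dual.

We argue by induction on $n$. Choose a summand $M_k$ of $M'$ whose type contains the leftmost and the rightmost leaf of $\mu$, as follows. If $n$ is odd, take $M_1$. If some tree has more than one node, delete its root. Otherwise delete an inner leaf. Then the type of $M_k$ has at least three leaves, except when $n=6$, where $\s(M_k)=\mathfrak{sl}_2$.

Let $\fa$ be the simple ideal of $\Lie H(M')$ which maps onto $\s(M_k)$. It is a classical Lie algebra, acting on $\Phi M_k$ by its standard representation.

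Suppose that $\fa$ acts non-trivially on $\Phi M_l$ with $l\ne k$. By induction and Proposition~\ref{prop:two}, $\s(M_l)$ is simple, so $\fa\cong\s(M_l)$. Lemma~\ref{lem:ad} gives $\Delta(\mu_l)=\Delta(\mu_k)$. Hence $\mu_l$ also contains both extreme leaves. This is impossible for $n=6$. In the other cases $\mu_l$ has at least three leaves.

Then $\Phi M_k$ and $\Phi M_l$ are standard representations of dimension at least $6$, and $\fa\ne\mathfrak{so}_8$. So they are isomorphic or dual over $\fa$, and therefore also over $H(M')^0$ up to a character. They cannot be isomorphic. Indeed, $\zeta$ has the same extreme eigenvalues on both, so it would have the same multiplicities on both. But by \eqref{eq:prop}, the leaves of the tree $T$ with root $k$ have proportion $(|T|-1)/(m-1)$ in $\Phi M_k$ and $|T|/(m-1)$ in $\Phi M_l$. For the same reason there is at most one such $l$.

Thus, up to trivial summands, $\Phi M$ restricts to $\fa$ either as the standard representation $E$, or as $E\oplus E^*$ with $\fa=\mathfrak{sl}(E)$ and $E\not\cong E^*$. Its Dynkin index is at most $2$, where the standard representation of $\mathfrak{sl}_N$ has index $1$.

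If $\s(M)$ were not simple, $\Phi M$ would be a tensor product of two modules of dimension at least $2$, by Theorem~\ref{thm:irr}. If $\fa$ acted non-trivially on both, the index would be at least $4$. If it acted non-trivially on only one, $E$ would occur more than once. So $\s(M)$ is simple.

Indices are multiplicative under restriction, so $\Phi M$ has index at most $2$ for $\s(M)$. By Dynkin's tables \cite{Dy}, such an irreducible linear Lie algebra is $\mathfrak{sl}_d$, $\mathfrak{so}_d$, $\mathfrak{sp}_d$, $G_2$ in dimension $7$, or $\mathfrak{spin}_7$ in dimension $8$. The first paragraph excludes the last two, and also $\mathfrak{so}_8$.
\end{proof}

\subsection{Proof of the Main Theorem}
Parts 1.) and 3.), and the first assertion of 2.), follow from Theorem~\ref{thm:irr} and Propositions~\ref{prop:two} and~\ref{prop:many}.

If $G_\lambda$ is $SO_d$ or $Sp_d$, then $-Z(\lambda^\circ)$ is a translate of $Z(\lambda^\circ)$. The first set belongs to the mirror image of $\lambda^\circ$. So the crown is symmetric by Lemma~\ref{lem:crown}.

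Let $\lambda$ be symmetric. Then $L(\lambda)$ has a non-degenerate even invariant form with values in a power of $\det$. Let $\epsilon(\lambda)=\pm1$ be its symmetry sign. The group $G_\lambda$ preserves a form of the same sign, so it remains to compute $\epsilon(\lambda)$.

Every reduction $RL(\lambda)$ inherits such a form. Let $L(\kappa)$ be a factor of it which is preserved by the reflection. In the Serre quotient by all other simple modules, $RL(\lambda)$ becomes $(RL(\lambda))[\kappa]\otimes L(\kappa)$, since $\operatorname{End}P(\kappa)=\C$ by \cite[Proposition 8.1.1]{B}. So the multiplicity space carries a non-degenerate form of sign $\epsilon(\lambda)\epsilon(\kappa)$.

If $\kappa$ is obtained by deleting the unpaired cap, or a root fixed by the reflection, this space is an even line. Hence $\epsilon(\lambda)=\epsilon(\kappa)$.

If $\kappa$ is obtained by deleting two roots which the reflection interchanges, it is the plane $U$ of Proposition~\ref{prop:three}. The tensor filtrations $F_1,\dots,F_4$ are self-dual up to a shift, so the lines $\ell_1,\ell_2,\ell_3$ are isotropic. A non-degenerate symmetric form on a plane has only two isotropic lines. Hence $\epsilon(\lambda)=-\epsilon(\kappa)$. By induction, this proves 2.).

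For 4.), put $N=\bigoplus_iL(\lambda^i)$, with all superdimensions positive. The Lie algebra $\s(N)$ is a subdirect product of the simple algebras $\Lie G_{\lambda^i}$. If it is not the full product, one simple ideal maps isomorphically onto two of them. By Lemma~\ref{lem:ad}, the two diagrams have the same set $\Delta$. So either both have two leaves at the same distance, or both have at least three leaves.

In the second case, Proposition~\ref{prop:many} shows that the two representations of $H(N)^0$ are isomorphic or dual up to a character. By Lemma~\ref{lem:crown} the crowns are congruent. Both cases are excluded by assumption. \qed

\subsection{Examples and remaining cases}\label{ssec:examples}

\begin{example}
Let $n=4$ and $p,q\ge2$. If $p\ne q$, then $L(p,p,0,0)\otimes L(q,q,0,0)$ has a single indecomposable summand of non-zero superdimension, and this superdimension is $4$. If $p=q$ there are two, of superdimensions $3$ and $1$.
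\end{example}

\begin{example}
Let $m\ge3$ and $\lambda=(a_1,a_1,\dots,a_m,a_m)$ with all $a_i-a_{i+1}\ge2$. Then $d=m!$. We have $G_\lambda=SL_{m!}$ unless the sequence of differences $a_i-a_{i+1}$ is a palindrome. In that case $G_\lambda=Sp_{m!}$ if $\lfloor m/2\rfloor$ is odd, and $G_\lambda=SO_{m!}$ otherwise. For $m=3$, the non-zero superdimensions of the indecomposable summands of $L(\lambda)\otimes L(\lambda)^*$ are accordingly $1,35$ or $1,14,21$.
\end{example}

For an individual $G_\lambda$, two questions remain open.

First, suppose that $\lambda$ has at least three leaves and a symmetric crown, but is not itself symmetric. We do not decide whether $G_\lambda$ is $SL_d$ or preserves a bilinear form. For even $n$ such a diagram has a single maximal cap, so this concerns only finitely many modules up to powers of $\det$.

Second, we do not decide between the groups in 3.) when $a,b\ge2$. The weights alone cannot exclude the exterior power. Let $\lambda=(p^{2a},0^{2b})$ with $p$ large, and let $J$ be the set of steps at which a node of the right chain is deleted. Then
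$$z_s=2\,|\{j\in J\mid j>s\}|+\delta_{s\in J}\,(p-2a+2s),$$
which is additive in $J$, like the weights of $\Lambda^a\C^{a+b}$.

We have also not determined the central tori and the component groups of the $H(M)$, nor the relations between the groups of the weights excluded in 4.).

\end{document}
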